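# Recognizing Split Semiorders in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A split semiorder is a poset that can be drawn with unit intervals, each carrying one marked point, so that two elements are incomparable exactly when the point of one lies in the interval of the other. Fishburn and Trotter studied this class in 1999, but to our knowledge the complexity of recognizing it has remained open. We give an $O(n^4)$-time algorithm that either draws a given $n$-element poset in this way or certifies that no drawing exists. It rests on a characterization: a poset is a split semiorder if and only if it contains neither $\mathbf 3+\mathbf 2$ nor $\mathbf 4+\mathbf 1$ and an explicit system of boolean equalities is solvable. We also show that the property depends only on the comparability graph, so unit point-core bitolerance graphs can be recognized in the same time.

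## 1 Introduction

People often cannot tell two nearby alternatives apart, even though many small differences add up to a noticeable one. The standard model for this is the semiorder of Luce [13]: each alternative is a unit interval, and one is preferred to another when its interval lies entirely to the right. Semiorders are easy to recognize, since by the Scott–Suppes theorem [17] they are the posets with no $\mathbf 2+\mathbf 2$ and no $\mathbf 3+\mathbf 1$. The same theorem shows how restrictive they are, as even two unrelated strict comparisons are ruled out.

*Split semiorders* [5, 6] keep the common threshold but remove this restriction. Each alternative has a value, together with a unit interval of indifference that contains the value and need not be centered on it. Two alternatives are incomparable when the value of either lies in the interval of the other. In the theory of tolerance graphs, the same posets are called *unit point-core bitolerance orders* [9, 12].

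To use such a model one must be able to test whether given comparisons fit it. We know of neither a polynomial algorithm nor a hardness proof for this task, and nearby classes give no clear hint. Trapezoid orders, which include the split semiorders, can be recognized in polynomial time [14], while recognizing bounded tolerance graphs is NP-complete even among trapezoid graphs [16].

**Our Contribution.** We characterize split semiorders by two forbidden posets and a system of equalities between boolean variables. This yields an $O(n^4)$-time algorithm that returns either a representation or an obstruction (Theorem 17). In Appendix A we prove that being a split semiorder is a comparability invariant, which settles the recognition problem for the corresponding graphs as well.

**Related Work.** Fishburn and Trotter [6] study the representations, dimension and minimal forbidden posets of split semiorders. Isaak, Nyman and Trenk [12] place them in a hierarchy of bitolerance orders. Polynomial recognition is known for the intersection of a linear order with an interval order [15] or with a semiorder [18]. Bogart et al. [1] prove comparability invariance for bounded tolerance, unit tolerance and unit bitolerance orders.

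Grouping pairs into classes that must be oriented together goes back to Gallai [7]. Constantinescu and Wattenhofer [2] apply this to equalities arising from single-crossing preferences: they drop transitivity, and restore it by analyzing triangles of classes. We use the same division of work. Two further ideas come from Hell and Rafiey's work on Min-Max orderings [11], namely comparing synchronized walks and treating classes in order of decreasing height. Some care about the order is to be expected, since unrestricted greedy choices fail for the analogous equalities in level planarity [4]. These results concern a single linear order. A split semiorder involves two interacting orders, one on the points and one on the intervals, and most of our work deals with that interaction.

**Technical Overview.** For certain pairs of elements, which we call *crossed*, every representation orders the points one way and the intervals the other way. We introduce one boolean variable per crossed pair and derive three kinds of equalities (Section 3). Next, we show that every solution without a directed triangle gives a representation (Section 4). The solution tells us, for each non-relation, which of the two defining inequalities should fail, and the resulting difference constraints turn out to be feasible. It remains to remove directed triangles (Section 5). We let pairs and triples walk up and down the poset, and define the *length* of a class of pairs by how far it can walk. In a directed triangle, the third element can accompany the shortest class wherever it goes. It follows that if classes are oriented from longest to shortest, one of the two choices is always safe.

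## 2 Preliminaries

Throughout, $P=(V,\prec)$ is a strict partial order on $n$ elements. Its *dual* reverses $\prec$. A *representation* of $P$ assigns to each $x$ real numbers $l(x)\le f(x)\le r(x)=l(x)+1$ such that
$$x\prec y\iff f(x)<l(y)\ \text{ and }\ r(x)<f(y).$$
The poset is a *split semiorder* if it has a representation. We write $[S]$ for the truth value of a statement $S$.

An *edge* is a pair $\alpha=(\alpha_0,\alpha_1)$ with $\alpha_0\prec\alpha_1$, not necessarily a cover. We then call $\alpha_1$ an *upper neighbor* of $\alpha_0$, and $\alpha_0$ a *lower neighbor* of $\alpha_1$. A *non-edge* is a pair $(u,w)$ with $u\not\prec w$, where $u=w$ is allowed. Put
$$U(x|y)=\{d: x\prec d,\ y\not\prec d\},\qquad D(x|y)=\{t:t\prec x,\ t\not\prec y\}.$$
We write $x\trianglelefteq y$ if $D(x|y)$ and $U(y|x)$ are both empty. If neither $x\trianglelefteq y$ nor $y\trianglelefteq x$, then $x$ and $y$ are *crossed*, written $x\bowtie y$. Crossed elements are distinct and incomparable. Two edges $\alpha,\beta$ are *parallel* if $\alpha_0\not\prec\beta_1$ and $\beta_0\not\prec\alpha_1$. In that case $\alpha_0\bowtie\beta_0$ and $\alpha_1\bowtie\beta_1$.

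A $\mathbf 3+\mathbf 2$ consists of chains $x_1\prec x_2\prec x_3$ and $y_1\prec y_2$ with $x_1\not\prec y_2$ and $y_1\not\prec x_3$. A $\mathbf 4+\mathbf 1$ consists of a chain $x_1\prec\dots\prec x_4$ and an element $z$ with $x_1\not\prec z$ and $z\not\prec x_4$. We call $P$ *admissible* if it contains neither. Equivalently,
$$x_1\prec x_2\prec x_3\ \text{ and }\ x_1\not\prec z\quad\Longrightarrow\quad z\trianglelefteq x_3. \tag{1}$$
The following fact is known [6]. Appendix B contains a short proof.

**Lemma 1.** *Every split semiorder is admissible.*

From now on, $P$ is admissible unless stated otherwise.

**Lemma 2.** *No element is crossed with both ends of an edge.*

*Proof.* Suppose $x\prec y$ and $z$ is crossed with both. An element of $D(x|z)$ would give $z\trianglelefteq y$ by (1). So $D(x|z)$ is empty, and there is $w\in U(z|x)$. Dually, there is $t\in D(z|y)$. Then $t\prec z\prec w$ and $x\prec y$ form a $\mathbf 3+\mathbf 2$. ∎

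## 3 A Boolean Encoding, the Constraint Graph

In this section we set up the equalities. An *orientation* chooses $x\to y$ or $y\to x$ for each crossed pair. The intended meaning of $x\to y$ is $f(x)<f(y)$.

One of the rules involves a seven-element configuration. A *bridge* consists of chains $p_1\prec p_2\prec p_3$ and $q_1\prec q_2\prec q_3$ and an element $z$ such that
$$p_1\not\prec z,\quad z\not\prec p_3,\quad q_1\not\prec z,\quad z\not\prec q_3,$$
and the edges $(p_2,p_3)$ and $(q_1,q_2)$ are parallel. In a bridge, $z$ is crossed with $p_2$ and with $q_2$. Moreover $p_1\prec q_2$ and $p_2\prec q_3$, since there is no $\mathbf 3+\mathbf 2$.

A *solution* is an orientation that obeys the following rules.

⟨1⟩ If $y$ is crossed with $x$ and $x'$, and $U(x|y)\cap U(x'|y)$ or $D(x|y)\cap D(x'|y)$ is nonempty, then $[x\to y]=[x'\to y]$.

⟨2⟩ If $u\prec y$, $x\prec w$, $u\not\prec w$, $u\bowtie x$ and $y\bowtie w$, then $[u\to x]=[w\to y]$.

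⟨3⟩ For every bridge, $[z\to p_2]=[q_1\to p_2]$.

The necessity of the rules is a direct calculation, given in Appendix B.

**Lemma 3.** *Every split semiorder has a solution.*

Two symmetries will shorten our case analyses. First, the reverse of a solution is a solution. Second, $P$ and its dual have the same solutions. Indeed, ⟨1⟩ and ⟨2⟩ are self-dual, and in a bridge they give
$$[z\to p_2]=[z\to q_2],\qquad [q_1\to p_2]=[p_3\to q_2]. \tag{2}$$
So ⟨3⟩ is equivalent to $[z\to q_2]=[p_3\to q_2]$, which is rule ⟨3⟩ for the same bridge read in the dual.

The *constraint graph* has the unordered crossed pairs as vertices. Each instance of a rule adds a *link* between the two pairs it mentions. We call the connected components *classes*. The orientation of one pair determines that of its whole class, so a graph search finds either a solution or an inconsistent cycle of links. *Flipping* a class, that is, reversing all its pairs, turns a solution into another solution.

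A solution may contain a *cyclic triangle* $x\to y\to z\to x$. For instance, this can happen when $P$ consists of three parallel edges. Such a solution does not come from a representation. We show next that this is the only thing that can go wrong.

## 4 From Orientations to Intervals, the Level Digraph

Throughout this section, we fix a solution with no cyclic triangle. For parallel edges, write $\alpha\Rightarrow\beta$ if $\alpha_0\to\beta_0$. By ⟨2⟩, this is equivalent to $\beta_1\to\alpha_1$.

**Lemma 4.** *If $\alpha_0\to y\to\beta_0$ and $y$ is below neither $\alpha_1$ nor $\beta_1$, then $\alpha\Rightarrow\beta$. The same holds if $\beta_1\to y\to\alpha_1$ and $y$ is above neither $\alpha_0$ nor $\beta_0$. In particular, $\Rightarrow$ is transitive.*

*Proof.* In the first case, ⟨1⟩ shows that neither $\alpha_1$ nor $\beta_1$ is above both $\alpha_0$ and $\beta_0$. So the edges are parallel, and $\alpha_0\to\beta_0$ because there is no cyclic triangle. The second case is dual. For $\alpha\Rightarrow\gamma\Rightarrow\beta$, take $y=\gamma_0$. ∎

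For each non-edge $(u,w)$, one of the inequalities $f(u)<l(w)$ and $r(u)<f(w)$ has to fail. The following configurations record when the orientation forces one of them to hold. A *forward wall* for $(u,w)$ is a pair of edges $\alpha,\beta$, with $\alpha=\beta$ or $\alpha\Rightarrow\beta$, such that

- either $u=\alpha_0$, or $u\to\alpha_0$ and $u\not\prec\alpha_1$; and
- either $w=\beta_1$, or $w\to\beta_1$ and $\beta_0\not\prec w$.

A *backward wall* is a forward wall for the reversed orientation. Passing to the dual poset turns forward walls for $(u,w)$ into forward walls for $(w,u)$.

If $\alpha\Rightarrow\beta$ and $u=\alpha_0$, then $(\beta,\beta)$ is also a wall. If $\alpha\Rightarrow\beta$ and $w=\beta_1$, then so is $(\alpha,\alpha)$. We may therefore take walls to be *reduced*, meaning that $\alpha=\beta$ whenever $u=\alpha_0$ or $w=\beta_1$.

**Lemma 5.** *No non-edge has both a forward and a backward wall.*

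*Proof.* Let $(\alpha,\beta)$ be a reduced forward wall and $(\alpha',\beta')$ a reduced backward wall for $(u,w)$. Thus $\beta'=\alpha'$ or $\beta'\Rightarrow\alpha'$. By Lemma 4, if $u\notin\{\alpha_0,\alpha'_0\}$ then $\alpha'\Rightarrow\alpha$, and if $w\notin\{\beta_1,\beta'_1\}$ then $\beta\Rightarrow\beta'$. Both together would give a cycle of $\Rightarrow$.

So, by duality and reversal, we may assume $u=\alpha_0$. Then $\alpha=\beta$. Since $u\not\prec w$, we have $w\ne\alpha_1$, and hence $w\to\alpha_1$.

If $w\ne\beta_1'$, then $\alpha\Rightarrow\beta'$, so $\alpha\Rightarrow\alpha'$ and $u\to\alpha'_0$. This contradicts the definition of a backward wall. If $w=\beta'_1$, then $\alpha'=\beta'$ and $\alpha'_0\to u$. But ⟨2⟩ gives $[u\to\alpha'_0]=[w\to\alpha_1]=1$, again a contradiction. ∎

The next lemma is the reason for rule ⟨3⟩. It will put each point inside its own interval.

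**Lemma 6.** *A non-edge $(z,z)$ has no wall.*

*Proof.* By reversal, it suffices to consider a reduced forward wall $(\alpha,\beta)$. If $z=\alpha_0$, then $\alpha=\beta$ and $z\to\alpha_1$, although $z\prec\alpha_1$. Hence $z\to\alpha_0$, and dually $z\to\beta_1$. By Lemma 2, $\alpha\neq\beta$, so $z\to\alpha_0\to\beta_0$.

Suppose $d\in U(z|\alpha_0)$. Then $\beta_0\not\prec d$ by ⟨1⟩, so $(z,d)$ is parallel to $\beta$. Now $z$ is crossed with both ends of $\beta$, contrary to Lemma 2. So $U(z|\alpha_0)$ is empty, and since $z\bowtie\alpha_0$, there is $p_1\in D(\alpha_0|z)$. Dually, there is $q_3\in U(\beta_1|z)$.

The chains $p_1\prec\alpha_0\prec\alpha_1$ and $\beta_0\prec\beta_1\prec q_3$ form a bridge with $z$. Then $z\to\alpha_0\to\beta_0$ violates ⟨3⟩. ∎

We now define the *level digraph* on $V\times\mathbb Z$. The vertex $(x,i)$ lies on *level* $i$. *Layer* $i$ consists of the following arcs between levels $i$ and $i+1$:

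- an *up arc* from $(x,i)$ to $(y,i+1)$ for each edge $(x,y)$;
- a *down arc* from $(w,i+1)$ to $(u,i)$ for each non-edge $(u,w)$ that has no forward wall (if $i$ is even) or no backward wall (if $i$ is odd).

Shifting by one level corresponds to reversing the orientation. We omit levels from the notation when they are clear.

**Lemma 7.** *The level digraph is acyclic.*

*Proof.* Let $C$ be a shortest directed cycle. Every arc between two vertices of $C$ belongs to $C$. We begin with two observations.

(a) Any two up arcs $\alpha,\beta$ of $C$ in the same layer are parallel, since otherwise $C$ has a chord. Suppose the layer is even and $\alpha\Rightarrow\beta$. Then $(\alpha,\alpha)$ is a backward wall for $(\beta_0,\alpha_1)$. By Lemma 5, the down arc from $\alpha_1$ to $\beta_0$ exists, so it lies on $C$. As $\Rightarrow$ is transitive and $\alpha_1$ has only one successor on $C$, an even layer contains at most two up arcs of $C$. By symmetry, so does an odd layer.

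(b) Suppose $C$ passes through $a,b,c$ along two consecutive up arcs, with $b$ on level $j$. Let $x\ne b$ be another vertex of $C$ on level $j$. Then $a\not\prec x$ and $x\not\prec c$, so $b\bowtie x$. The edges $(a,b)$ and $(b,c)$ give walls for $(a,x)$ and $(x,c)$. These are forward if $x\to b$ and backward if $b\to x$. By Lemma 5, if $b\to x$, then $C$ contains the arc from $c$ to $x$ when $j$ is even, and the arc from $x$ to $a$ when $j$ is odd.

Now consider any layer used by $C$. By symmetry, let it be layer $0$. Write $\alpha\Rightarrow\beta$ for the up arcs of $C$ in it, or $\alpha=\beta$ if there is only one. The cycle has equally many up and down arcs in this layer. Apart from the arc found in (a), it therefore has exactly one down arc there, say from $w$ to $u$.

If $u\neq\alpha_0$, then $u\not\prec\alpha_1$, and $C$ enters $\alpha_0$ by an up arc. By (b), either $u\to\alpha_0$, or $C$ contains the arc from $\alpha_1$ to $u$. The latter forces $\alpha=\beta$ and $w=\alpha_1$.

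If $w\ne\beta_1$, then $\beta_0\not\prec w$, and $C$ leaves $\beta_1$ by an up arc. By (b), either $w\to\beta_1$, or $C$ contains the arc from $w$ to $\beta_0$. The latter forces $\alpha=\beta$ and $u=\alpha_0$.

Since $(u,w)$ has no forward wall, one of these two exceptions occurs. That is, $\alpha=\beta$, and

- either $w=\alpha_1$ and $\alpha_0\to u$, so the layer is the highest one of $C$ but not the lowest;
- or $u=\alpha_0$ and $\alpha_1\to w$, so the layer is the lowest one of $C$ but not the highest.

For an odd layer the same holds with $\to$ reversed. Hence $C$ uses exactly two layers and has the form $a,b,c,x$, with $b$ and $x$ on the middle level. By symmetry, assume the upper layer is even. It gives $b\to x$, while the lower layer gives $x\to b$, a contradiction. ∎

**Theorem 8.** *An admissible poset that has a solution with no cyclic triangle is a split semiorder.*

*Proof.* Reduce the levels of the level digraph modulo $2$. Every cycle of this quotient has even length. By Lemma 6, each $(z,z)$ gives a down arc in every layer. A cycle with at least as many up arcs as down arcs could be padded with such arcs until the two counts agree. It would then lift to a closed walk in the level digraph, contrary to Lemma 7. So every cycle has at least two more down arcs than up arcs, and at most $n$ up arcs.

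Give weight $\frac12+\frac1n$ to up arcs and $-\frac12$ to down arcs. No cycle has positive weight. Hence there is a function $g$ on $V\times\{0,1\}$ with $g(\text{head})\ge g(\text{tail})+\text{weight}$ for every arc. Set $f(x)=g(x,0)$, $l(x)=g(x,1)-\frac12$ and $r(x)=l(x)+1$.

The up arcs give $f(x)<l(y)$ and $r(x)<f(y)$ whenever $x\prec y$. A down arc for $(u,w)$ gives $l(w)\le f(u)$ in an even layer and $f(w)\le r(u)$ in an odd one. By Lemma 5, every non-edge satisfies at least one of these. The non-edges $(z,z)$ satisfy both, so $l(z)\le f(z)\le r(z)$. ∎

## 5 Removing Cyclic Triangles

We now prove that flipping suitable classes turns any solution into one with no cyclic triangle. We first study how pairs and triples move through the poset. This leads to a notion of length for classes, and to a structural result about the shortest class of a cyclic triangle. A greedy argument then finishes the proof.

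### 5.1 Walks of Pairs and Triples

We place ordered pairs on integer levels and allow three kinds of *steps*.

- An *up step* goes from $(x,y)$ to $(x',y')$, one level higher, when $(x,x')$ and $(y,y')$ are parallel edges.
- A *down step* is the reverse of an up step.
- A *side step* stays on the same level and replaces one entry $x$ by $x'$, keeping the other entry $y$. It requires that $U(x|y)$, $D(x|y)$, $U(x'|y)$ and $D(x'|y)$ are all nonempty, and that $U(x|y)\cap U(x'|y)$ or $D(x|y)\cap D(x'|y)$ is nonempty.

Both ends of a step are crossed pairs, and they are linked by ⟨1⟩ or ⟨2⟩.

Fix a solution. A triple $(a,b,c)$ is *cyclic* if its entries form a cyclic triangle, in either direction. By ⟨1⟩, an element above two of its entries is above the third, and likewise for below. Thus $U(a|b)=U(a|c)$ and $D(a|b)=D(a|c)$. We call the members of these sets the *private* neighbors of $a$ in the triple.

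An up step of a cyclic triple replaces all three entries by private upper neighbors, and a down step by private lower neighbors. A side step replaces one entry so that both pairs containing it make a side step.

**Lemma 9.** *Up and down steps take cyclic triples to cyclic triples. If $(a,b,c)$ is cyclic and $(a,b)$ has a side step to $(a',b)$, then $(a,c)$ has a side step to $(a',c)$, and $(a',b,c)$ is cyclic.*

*Proof.* The edges to the three private neighbors are pairwise parallel, so the first claim follows from ⟨2⟩.

For the second, ⟨1⟩ gives $[a'\to b]=[a\to b]\ne[c\to b]$. By ⟨1⟩ again, $U(a'|b)\subseteq U(a'|c)$ and $D(a'|b)\subseteq D(a'|c)$. So $(a,c)$ has a side step to $(a',c)$, and $[a'\to c]=[a\to c]$. ∎

A *walk* is a sequence of steps and pauses. The *track* of a pair or cyclic triple on a given level consists of everything reachable from it by walks, with the levels recorded. A *retiming* of a walk moves back and forth along it, with pauses allowed, from its start to its end. Two walks are *synchronous* if they make their up and down steps at the same times, and each pauses while the other makes a side step.

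We need the classical mountain climbing lemma, in a form familiar from graph homomorphisms [10]. Its proof is recalled in Appendix B.

**Lemma 10.** *If two walks start on level $i$, end on level $j$, and stay between these levels, then they have synchronous retimings.*

**Lemma 11 (Exchange).** *Let $W$ be a walk of cyclic triples from $(a,b,c)$ to $(a^*,b^*,c^*)$, and let $W'$ be a walk of pairs from $(a,b)$ to $(a',b')$. Suppose they have synchronous retimings. Then a retiming of $W'$ extends to a walk of cyclic triples from $(a,b,c)$ to $(a',b',c^*)$. Moreover, $c^*$ has the same private neighbors in $(a',b',c^*)$ as in $(a^*,b^*,c^*)$.*

*Proof.* Let $(a_j,b_j,c_j)$ and $(a'_j,b'_j)$ be the synchronous retimings. We show by induction on $j$ that all four triples in $\{a_j,a_j'\}\times\{b_j,b_j'\}\times\{c_j\}$ are cyclic.

Fix one of the five entries. The triples containing it are connected by changes of a single other entry. Such a change keeps one of its two partners, and so keeps its private neighbors. Hence the entry has the same private neighbors in all these triples.

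Consequently, an up or down step of the two walks is such a step for all four triples. Similarly, Lemma 9 carries a side step of the entry from one triple containing it to the next. In both cases the four triples stay cyclic, by Lemma 9. ∎

**Lemma 12.** *The track of a cyclic triple meets only finitely many levels.*

*Proof.* Consider a walk starting on level $0$ that reaches level $j+1$, where $j\geq1$. Let $\Delta_j=(a_j,b_j,c_j)$ be its first triple on level $j$. Let $\Delta'_j=(a'_j,b'_j,c'_j)$ be the triple just before $\Delta_{j+1}$. Name the positions so that $a_j$ has the most lower neighbors among the entries of $\Delta_j$.

Between $\Delta_j$ and $\Delta'_j$ the walk does not exceed level $j$. Cut this part at a lowest triple and apply Lemmas 10 and 11 to the two pieces. This shows that $(a_j,b_j,c'_j)$ is cyclic, and that $c'_j$ has the same private neighbors there as in $\Delta'_j$.

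The triple $\Delta'_j$ was reached by an up step followed by side steps, so $c'_j$ has a private lower neighbor $t$. Then $t\prec c'_j\prec c_{j+1}$ and $t\not\prec a_j$. By (1), $c_{j+1}$ has strictly more lower neighbors than $a_j$. So the largest number of lower neighbors of an entry of $\Delta_j$ increases with $j$, and the walk rises at most $n$ levels. The bound from below is dual. ∎

### 5.2 The Shortest Class of a Cyclic Triangle

Counting levels alone would leave too many ties between classes, so we refine the count. Let $U^2(x)$ be the set of all $e$ such that $x\prec y\prec e$ for some $y$. Fix an injection $\varepsilon:V\to(0,1)$ such that
$$|U^2(x)|<|U^2(y)|\ \Longrightarrow\ \varepsilon(x)<\varepsilon(y).$$
Put $\mathrm{up}(x|y)=1$ if $U(x|y)\neq\emptyset$, and $\mathrm{up}(x|y)=\varepsilon(x)$ otherwise. Define $\mathrm{down}(x|y)$ from $D(x|y)$ in the same way. A pair $(x,y)$ on level $i$ has
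$$\mathrm{top}=i+\min\{\mathrm{up}(x|y),\mathrm{up}(y|x)\},\qquad \mathrm{bottom}=i-\min\{\mathrm{down}(x|y),\mathrm{down}(y|x)\}.$$
In a cyclic triple, the values up and down of an entry do not depend on which partner is used. We define the top and bottom of the triple by taking the minimum over all three entries. The *span* of a track is the interval from the infimum of its bottoms to the supremum of its tops.

A class is *plain* if it contains no link of type ⟨3⟩ and all its pairs occur, in some order of their entries, on one track. The tracks of a plain class differ only by shifting levels and swapping entries. Its *length* is the common length of their spans. All other classes have length $\infty$. In either case, the length of a class is at least the length of the span of any of its tracks.

Now fix a solution and a cyclic triple. Let $\mathcal T$ be its track, with lowest level $i_-$, highest level $i_+$ and span $[B,T]$. No triple of $\mathcal T$ can step up from level $i_+$. Hence $T=i_++\varepsilon(x^+)$, where $x^+$ is an entry of a triple $\Delta^+=(a^+,b^+,c^+)$ on level $i_+$ that attains $T$. Likewise, $B=i_--\varepsilon(x^-)$ for an entry $x^-$ of a triple $\Delta^-=(a^-,b^-,c^-)$ on level $i_-$ that attains $B$.

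Call two of the three positions *tight* if they include the position of $x^+$ in $\Delta^+$ and that of $x^-$ in $\Delta^-$. Some two positions are tight. For the next two lemmas, assume the first two are. Since $\varepsilon$ is injective,
$$\mathrm{up}(c^+|a^+)>\varepsilon(x^+),\qquad \mathrm{down}(c^-|a^-)>\varepsilon(x^-). \tag{3}$$
Let $\mathcal S$ be the track of pairs that contains the first two entries of the triples of $\mathcal T$.

**Lemma 13.** *The span of $\mathcal S$ is $[B,T]$. Every walk in $\mathcal S$ from level $i_-$ to level $i_+$ has a retiming that extends to a walk in $\mathcal T$. Its third entry starts at $c^-$ and ends at $c^+$, with the same private neighbors as in $\Delta^-$ and $\Delta^+$, respectively. In particular, every pair of $\mathcal S$ extends to a cyclic triple.*

*Proof.* The span contains $[B,T]$. Suppose it is larger. Walk from $(a^-,b^-)$ until the first pair $(a',b')$ with top above $T$ or bottom below $B$. This walk stays between levels $i_-$ and $i_+$, because leaving them requires such a pair.

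If the top of $(a',b')$ exceeds $T$, then this pair is on level $i_+$. Apply Lemmas 10 and 11 to our walk and a walk from $\Delta^-$ to $\Delta^+$. We get $(a',b',c^+)\in\mathcal T$, whose top exceeds $T$ by (3), a contradiction. If instead its bottom is below $B$, prepend a walk from $(a^+,b^+)$ to $(a^-,b^-)$ and argue symmetrically.

Now let $W'$ be a walk in $\mathcal S$ from $(a_0,b_0)$ on level $i_-$ to level $i_+$. Apply Lemmas 10 and 11 to a walk from $\Delta^+$ to $\Delta^-$ and a walk from $(a^+,b^+)$ to $(a_0,b_0)$. This gives $(a_0,b_0,c^-)\in\mathcal T$. Apply them again to a walk from this triple to $\Delta^+$ and to $W'$, which gives the required extension. Finally, every pair of $\mathcal S$ lies on some such $W'$. ∎

**Lemma 14.** *The class containing the pairs of $\mathcal S$ is plain.*

*Proof.* We show that links of types ⟨1⟩ and ⟨2⟩ do not leave $\mathcal S$, and that no link of type ⟨3⟩ touches it.

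*Type ⟨1⟩.* Let $\{x,y\}$ occur in $\mathcal S$, with $(x,y,m)$ cyclic, and let it be linked to $\{x',y\}$. By duality, assume there is $d\in U(x|y)\cap U(x'|y)$. Then $m\not\prec d$. If some $w$ lies in both $U(y|x)$ and $U(y|x')$, then $(x,y),(d,w),(x',y)$ is a walk and we are done.

Suppose $x'\bowtie m$. By ⟨1⟩, the triple $(x',y,m)$ is cyclic, so $U(y|x)=U(y|m)=U(y|x')$. If this set is nonempty, it provides $w$. If it is empty, then $D(x|y)$ and $D(x'|y)$ are nonempty, and the link is a side step.

Otherwise $x'\trianglelefteq m$, since $d\in U(x'|m)$. An element of $D(x'|y)$ would be below $m$. Then ⟨1⟩ would give $[m\to y]=[x'\to y]=[x\to y]$, which is false in a cyclic triple. So $D(x'|y)$ is empty, and there is $w\in U(y|x')$. As $x'\trianglelefteq m$, we have $w\in U(y|m)=U(y|x)$, as needed.

*Type ⟨2⟩.* Use the notation of the rule. By duality, assume that $\{u,x\}$ occurs in $\mathcal S$, with $(u,x,m)$ cyclic. If $x\not\prec y$, the link is an up step. Otherwise $m\prec y$. Also $m\not\prec w$, because $w$ is a private neighbor of $x$. Rule ⟨2⟩ then gives $[m\to x]=[w\to y]=[u\to x]$, a contradiction.

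*Type ⟨3⟩.* Fix a bridge. We first show that $\{z,p_2\}$ lies in no cyclic triangle, and hence does not occur in $\mathcal S$. Suppose $(z,p_2,m)$ is cyclic. The elements $p_1,p_3,q_3$ are private neighbors of $p_2$, so $p_1\not\prec m$, $m\not\prec p_3$ and $m\not\prec q_3$.

- If $q_1\not\prec m$, then $m$ forms a bridge with the same chains, so $[m\to p_2]=[q_1\to p_2]=[z\to p_2]$.
- If $q_1\prec m$, then ⟨1⟩ and (2) give $[m\to z]=[q_2\to z]=[p_2\to z]$.

Both conclusions contradict cyclicity.

Now suppose that $\{p_2,q_1\}$ occurs in $\mathcal S$ on level $i$, so that $\{p_3,q_2\}$ occurs on level $i+1$. An element of $D(q_1|p_2)$ would be below $z$, as there is no $\mathbf 4+\mathbf 1$. It would then link $\{p_2,q_1\}$ to $\{z,p_2\}$ by ⟨1⟩. Thus $D(q_1|p_2)=\emptyset$. We make two claims about any $m$ for which $(p_2,q_1,m)$ is cyclic.

*Claim A: $m$ has no private lower neighbor.* Since $m\bowtie q_1$ and $D(q_1|m)=\emptyset$, the entry $m$ has a private upper neighbor $m'$. Suppose it also has a private lower neighbor $t$. If $t\prec z$ or $z\prec m'$, then ⟨1⟩ and ⟨3⟩ give $[m\to p_2]=[z\to p_2]=[q_1\to p_2]$, contrary to cyclicity. Otherwise $t\prec m\prec m'$ and $q_1\prec q_2\prec q_3$ form a bridge with $z$. So $[z\to m]=[q_1\to m]$. Together with $[z\to p_2]=[q_1\to p_2]$, this makes $(z,p_2,m)$ cyclic, which we have excluded.

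The dual of Claim A says that the third entry of a cyclic triple $(p_3,q_2,y)$ has no private upper neighbor.

*Claim B: $\varepsilon(m)<\varepsilon(q_1)$.* Let $m\prec y\prec e$. If $y$ is not private, it is above $p_2$ and $q_1$. If it is private, then $(p_3,q_2,y)$ is cyclic, and the dual of Claim A puts $e$ above $p_3$ and $q_2$. In both cases $e\in U^2(p_2)\cap U^2(q_1)$. On the other hand, $q_3\in U^2(q_1)\setminus U^2(p_2)$, since a chain $p_1\prec p_2\prec y\prec q_3$ would form a $\mathbf 4+\mathbf 1$ with $z$. Hence $U^2(m)\subsetneq U^2(q_1)$, proving the claim.

Take a walk in $\mathcal S$ from level $i_-$ to level $i_+$ that passes through $\{p_2,q_1\}$ on level $i$, and extend it by Lemma 13. Follow the extension backward from that pair. As long as it stays on levels $i$ and $i+1$, it is synchronous with a walk alternating between $\{p_2,q_1\}$ and $\{p_3,q_2\}$. By Lemma 11, Claim A and its dual, the third entry never has the private neighbor needed to leave these two levels.

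Therefore $i_-=i$, and $(p_2,q_1,c^-)$ is cyclic, with $c^-$ having the same private neighbors as in $\Delta^-$. The two claims and (3) now give
$$\varepsilon(x^-)<\mathrm{down}(c^-|a^-)=\varepsilon(c^-)<\varepsilon(q_1).$$
However, $p_1\not\prec q_1$ because there is no $\mathbf 4+\mathbf 1$. So the bottom of $\{p_2,q_1\}$ is $i-\varepsilon(q_1)<B$, contradicting Lemma 13. ∎

We collect these facts in the form needed below.

**Proposition 15.** *Let $K$ have minimum length among the classes of the three pairs of a cyclic triangle. Then $K$ is plain, has finite length, and contains exactly one of the three pairs.*

*Moreover, let a track of $K$ have span $[B,T]$ and extreme levels $i_-,i_+$. Every walk in it from $i_-$ to $i_+$ has a retiming that extends to a walk of cyclic triples $(a_j,b_j,c_j)$, $0\le j\le k$, such that the pairs containing $c_j$ stay in the classes of the triangle's other two pairs, and*
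$$i_--\mathrm{down}(c_0|a_0)<B,\qquad i_++\mathrm{up}(c_k|a_k)>T.$$

*Proof.* By Lemmas 13 and 14, two tight positions give a plain class of length $T-B$. Two positions that are not tight give a longer class, since their pair in $\Delta^+$ has top above $T$ or their pair in $\Delta^-$ has bottom below $B$. So $K$ comes from tight positions, say the first two. Lemma 13 and (3) give the second part.

Suppose $\{a^+,c^+\}$ or $\{b^+,c^+\}$ also belongs to $K$. Its track from level $i_+$ is a shift of $\mathcal S$, up to swapping entries, and its span contains $[B,T]$. So the shift is zero, and the pair occurs in $\mathcal S$ on level $i_+$. Lemma 13, applied to a walk ending at this pair, produces a cyclic triple containing $c^+$ twice. This is impossible. ∎

### 5.3 Longest Classes First, the Main Result

**Theorem 16.** *An admissible poset that has a solution has one with no cyclic triangle.*

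*Proof.* Start from any solution, and process the classes in order of non-increasing length. We maintain that no cyclic triangle has all its pairs in processed classes. Let $\sigma$ be the current solution, $K$ the next class, and $\sigma'$ the result of flipping $K$. We show that $\sigma$ or $\sigma'$ maintains the invariant.

Suppose not. Then each of them has a cyclic triangle that uses $K$ and otherwise only processed classes. Proposition 15 applies to $K$ in both triangles. Fix a track of $K$, with span $[B,T]$, and a walk in it from level $i_-$ to level $i_+$. Extend this walk using the triangle of $\sigma$. Then extend the resulting walk of pairs using the triangle of $\sigma'$, retiming the first extension along with it. We obtain walks
$$(a_j,b_j,c_j)\ \text{ cyclic in }\sigma,\qquad (a_j,b_j,d_j)\ \text{ cyclic in }\sigma',$$
in which we let $c_j$ and $d_j$ make their side steps one at a time.

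The four pairs joining $a_j,b_j$ to $c_j,d_j$ lie in processed classes, where $\sigma$ and $\sigma'$ agree. The two solutions disagree on $\{a_j,b_j\}$. Hence, up to reversing all four arrows,
$$c_j\to a_j\to d_j\to b_j\to c_j. \tag{4}$$
By ⟨1⟩, every private neighbor of $c_j$ lies in $U(c_j|d_j)$ or $D(c_j|d_j)$, and similarly for $d_j$. Therefore each step that moves $c_j$ or $d_j$ is a step of the pair $(c_j,d_j)$.

We check that these pairs are crossed. If $i_-<i_+$, the walk $(c_j,d_j)$ contains an up step, so all its pairs are crossed. If $i_-=i_+$, the crossed pair $(a_j,b_j)$ can step neither up nor down. Then one of its entries has no private neighbor at all. Being crossed with that entry, both $c_j$ and $d_j$ have private upper neighbors, and so $c_j\bowtie d_j$.

By the inequalities in Proposition 15, the walk $(c_j,d_j)$ starts with bottom below $B$ and ends with top above $T$. Its class is thus longer than $K$, and has already been processed. But by (4), either orientation of $\{c_j,d_j\}$ closes a cyclic triangle, with $a_j$ or with $b_j$. All pairs of that triangle lie in processed classes, contradicting the invariant. ∎

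**Theorem 17.** *A finite poset is a split semiorder if and only if it contains no $\mathbf 3+\mathbf 2$ and no $\mathbf 4+\mathbf 1$, and rules ⟨1⟩–⟨3⟩ have a solution. In $O(n^4)$ time, one can compute a representation, or else one of these two subposets or an inconsistent cycle of links.*

*Proof.* Necessity is given by Lemmas 1 and 3, and sufficiency by Theorems 16 and 8. It remains to bound the running time.

First, list the pairs joined by a three-element chain, and record which of the sets $U(x|y)$ and $D(x|y)$ are empty. Condition (1) can then be tested within the time bound. The links of types ⟨1⟩ and ⟨2⟩, and all steps of pairs, are found by going through quadruples. For type ⟨3⟩, fix $(z,p_2,q_1)$ with $q_1\not\prec z$. The choices of $p_1$, of $p_3$, and of a $q_2$ with $U(q_2|z)\ne\emptyset$ are independent of each other, so $O(n)$ time per triple suffices.

A graph search now gives the classes, and a solution or an inconsistent cycle. A second search along steps gives the lengths. Here a track is unbounded exactly when it reaches the same ordered pair on two levels. The procedure of Theorem 16 inspects each triangle only when its last class is processed.

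Walls with $\alpha=\beta$ are found by going through quadruples. For reduced walls with $\alpha\ne\beta$, the existence of a suitable $\alpha_1$ depends only on $(u,\alpha_0,\beta_0)$, and that of a suitable $\beta_1$ only on $(w,\alpha_0,\beta_0)$. After tabulating both, we go through all $(u,w,\alpha_0,\beta_0)$. Finally, the Bellman–Ford algorithm computes the function $g$ of Theorem 8 in $O(n^3)$ time. ∎

## 6 Conclusions and Future Work

We have shown that split semiorders can be recognized and drawn in polynomial time. Apart from two five-element posets, every obstruction is an inconsistent cycle of boolean equalities. The result extends to incomparability graphs (Appendix A).

Two questions seem natural. First, it may be possible to turn the inconsistent cycles into an explicit list of the minimal forbidden posets. Second, our running time comes from writing down all links, and we do not know whether this can be avoided.

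## A Comparability Invariance and Graph Recognition

In this appendix we pass from posets to graphs. A set $M\subseteq V$ is *autonomous* if every element outside it is above all of $M$, below all of $M$, or incomparable to all of $M$. We use the following consequence of Gallai's work [7, 3]: two finite posets with the same comparability graph can be turned into each other by repeatedly reversing the order inside an autonomous set.

**Theorem 18.** *If two finite posets have the same comparability graph and one is a split semiorder, then so is the other.*

*Proof.* Split semiorders are closed under taking subposets, under duality (reflect the line), and under linear sums (place the summands far apart). Let $M$ be autonomous in a split semiorder $P$. We show that reversing $M$ gives a split semiorder. This is trivial if $M$ is an antichain.

Suppose $M$ contains a three-element chain, and let $I$ be the set of outside elements incomparable to $M$. Since there is no $\mathbf 3+\mathbf 2$, the set $I$ is an antichain. Since there is no $\mathbf 4+\mathbf 1$, everything above $M$ is above $I$, and everything below $M$ is below $I$. So $P$ is a linear sum with $M\cup I$ as a summand, and reversing $M$ amounts to dualizing that summand.

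Otherwise, $M$ contains an edge $(x,y)$ but no longer chain. Take a representation of $P$, enlarge all intervals by the same small amount on both sides, and rescale. Now $l<f<r$ everywhere, and every non-edge is witnessed by a strict inequality.

Describe the position of an element by the point $(l,f)$, and put $\pi_0=(l(x),f(x))$ and $\pi_1=(f(x),r(x))$. Both satisfy $l<f<l+1$, and both lie coordinatewise between the positions of $x$ and $y$. An element outside $M$ relates to $x$ and $y$ in the same way, by strict inequalities. Hence it relates in that way to every position close to $\pi_0$ or $\pi_1$.

Let $(l',f')$ represent the dual of $M$, and let $\delta>0$ be small. Place each minimal element $u$ of this dual at $\pi_0+\delta\,(l'(u),f'(u))$. Place each remaining element $v$ at $\pi_1+\delta\,(l'(v),f'(v)-1)$. Then $u$ precedes $v$ exactly when $f'(u)<l'(v)$ and $l'(u)+1<f'(v)$, and no other relations arise inside $M$. This represents $P$ with $M$ reversed. ∎

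A *unit point-core bitolerance graph* is the incomparability graph of a split semiorder. Equivalently, its vertices are unit intervals with marked points, and two are adjacent when either point lies in the other interval.

**Corollary 19.** *Unit point-core bitolerance graphs can be recognized, and a representation found, in $O(n^4)$ time.*

*Proof.* In $O(n^3)$ time, find a transitive orientation of the complement, or reject if none exists [8]. By Theorem 18, it suffices to apply Theorem 17 to this one poset. ∎

## B Proofs Deferred From the Main Text

Note first that in any representation, $l(x)\le l(y)$ and $f(x)\le f(y)$ together imply $x\trianglelefteq y$.

### B.1 Proof of Lemma 1

We verify (1). Let $x_1\prec x_2\prec x_3$ and $x_1\not\prec z$. There are two cases.

- If $l(z)\le f(x_1)$, then $l(z)<l(x_2)<l(x_3)$, and $f(z)\le r(z)<r(x_2)<f(x_3)$.
- If $f(z)\le r(x_1)$, then $l(z)\le f(z)<f(x_2)<l(x_3)\le f(x_3)$.

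In both cases $z\trianglelefteq x_3$. ∎

### B.2 Proof of Lemma 3

For a crossed pair, $f(x)\neq f(y)$, and $f(x)<f(y)$ holds exactly when $l(y)<l(x)$. Put $x\to y$ in this case.

For ⟨1⟩, suppose $x\to y\to x'$. If $d$ is above $x$ and $x'$, then $f(y)<f(x')<l(d)$ and $r(y)<r(x)<f(d)$, so $y\prec d$. If $t$ is below $x$ and $x'$, then $f(t)<l(x')<l(y)$ and $r(t)<f(x)<f(y)$, so $t\prec y$. Hence both intersections in the rule are empty.

For ⟨2⟩, if $u\to x$ and $y\to w$, then $f(u)<f(x)<l(w)$ and $r(u)<f(y)<f(w)$. If $x\to u$ and $w\to y$, then $f(u)<l(y)<l(w)$ and $r(u)<r(x)<f(w)$. Either case contradicts $u\not\prec w$.

For ⟨3⟩, we use the first equality of (2). If $z\to p_2\to q_1$, then $z\to q_2$, and
$$l(z)\le f(z)<f(q_1)<l(q_2)<l(z).$$
If $q_1\to p_2\to z$, then $q_2\to z$, and
$$r(z)<r(q_1)<f(q_2)<f(z)\le r(z).$$
Both are impossible. ∎

### B.3 Proof of Lemma 10

By symmetry, assume $i\le j$. Ignore side steps and pauses for now. Extend each walk by an initial step from level $i-1$ and a final step to level $j+1$.

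Form a graph whose vertices are the pairs of indices at which the two walks are on the same level. Join two vertices if each index changes by exactly one. The initial pair and the final pair have degree one. At any other vertex, each walk has two adjacent indices. If $s$ and $s'$ of these lead upward in the two walks, the degree is $ss'+(2-s)(2-s')$, which is even. So the initial and final pairs lie in the same component, and a path joins them.

Remove the two added steps from this path. Then reinsert the side steps and pauses, letting each walk wait while the other performs them. ∎
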